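\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\TF}{\widetilde{\mathbb T}}
\newcommand{\ff}{\mathbf f}
\newcommand{\fr}{{}'\mathbf f}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sA}{\mathsf A}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\pa}{\partial}
\newcommand{\ot}{\otimes}
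\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Generalized $q$-Onsager algebras and the reflection equation]{Generalized $q$-Onsager algebras and the reflection equation in all affine types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every affine Kac--Moody algebra $\widehat g$, twisted or not, and every non-trivial finite dimensional $U_q(\widehat g)$-module $V$, we give an explicit isomorphism between the reflection equation algebra built on the $R$-matrix of $V$ and the tensor product of the generalized $q$-Onsager algebra with a polynomial algebra. The ground field is arbitrary and $q$ is not a root of unity.
\end{abstract}

\maketitle

\section{Introduction}
A quantum affine algebra can be described by Chevalley generators, by Drinfeld currents, or by $L$-operators subject to Yang--Baxter exchange relations \cite{RS}. The last description depends on the choice of a finite dimensional module. For the vector representations of the classical series, it was identified with the other two in \cite{DF,JLM}. For Yangians no particular choice is needed: extending a theorem of Drinfeld, Wendlandt \cite{We} showed that the $R$-matrix of any non-trivial finite dimensional module defines the Yangian tensored with a polynomial algebra.

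In the presence of a boundary, the exchange relations are replaced by the reflection equation of Cherednik \cite{Ch} and Sklyanin \cite{Sk}. For the two dimensional $U_q(\widehat{sl_2})$-module, Baseilhac and Shigechi \cite{BS} identified the reflection equation algebra with a current algebra $\cA_q$. Viewing the $K$-operator as an intertwiner, they also stated that $\cA_q$ is isomorphic to the $q$-Onsager algebra. This statement holds only modulo the center. Its correct form, conjectured in part in \cite{BB2}, is due to Terwilliger \cite{T1}: $\cA_q$ is the tensor product of the $q$-Onsager algebra with a polynomial algebra in countably many variables. Later work in rank one includes fused $K$-operators with entries in $\cA_q$ \cite{LBG}, further PBW bases \cite{Zhu}, and a presentation of the $q$-Onsager comodule algebra by a $K$-operator written in root vectors \cite{BG}.

The extension to higher rank was left as an open problem in \cite{BS}. Generalized $q$-Onsager algebras were introduced soon afterwards \cite{BB1}. They are the coideal subalgebras of the split quantum affine symmetric pairs \cite{Ko}, and in the untwisted case they have Drinfeld type presentations \cite{LW,Zha}. However, to our knowledge their identification with a reflection equation algebra is available only for the vector representation of type $A_n^{(1)}$, through the twisted $q$-Yangians \cite{MRS,Ko,Lu}. The other classical types are raised as a problem in \cite[Introduction]{Lu} and \cite[Remark 5.21]{Re}, see also \cite[Section 1.3]{BG}. One direction is well understood, since universal $K$-matrices \cite{BW,BaK,KY,AV} provide solutions of the reflection equation with entries in the coideal subalgebra. What has been missing is the converse: that the reflection equation forces the relations of the coideal subalgebra, and has essentially no other solution.

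Here we prove this converse for all affine types and all modules at once. Let $\widehat g$ be any affine Kac--Moody algebra, exceptional and twisted types included, and let $\TT$ be its generalized $q$-Onsager algebra. Let $V$ be any non-trivial finite dimensional $U_q(\widehat g)$-module of type 1, possibly reducible. The algebra $\cB(V)$ is generated by the coefficients of a matrix $K(u)$ with a prescribed constant term, and the reflection equation is its only relation. Our main result (Theorem \ref{th1}) is an explicit isomorphism
\[
\cB(V)\ \cong\ \TT\ot\FF\big[z_{a,n}\ \big|\ 1\le a\le \dim\End_{U_q(\widehat g)}V,\ n\ge1\big],
\]
in which the second factor is the center. It holds over any field $\FF$, for any $q$ that is not a root of unity. Terwilliger's theorem follows by taking $\widehat g=\widehat{sl_2}$ and $\dim V=2$. The form of the statement is modelled on \cite{We}, and the use of an intertwiner is taken from \cite{BS}. The main new step is Proposition \ref{rigid}, which replaces the appeal to Schur's lemma in \cite{BS} by a statement valid over an arbitrary algebra of coefficients. No explicit $R$-matrix is needed.

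In Section 2 we define $\cB(V)$ and extract intertwining relations from the reflection equation. In Section 3 an intertwiner with entries in $\TT$ is constructed, following the method of Kolb and Yakimov \cite{KY}. Section 4 contains the isomorphism. In the last section we deduce, under additional assumptions on $V$, a current presentation of $\cB(V)$ and a presentation of $\TT$ itself by means of a quantum determinant, and we return to $\widehat{sl_2}$.

\begin{notation}\rm
Algebras are associative, unital and defined over a field $\FF$, and $q\in\FF^*$ is not a root of unity. The Cartan matrix $(a_{ij})_{i,j\in I}$ of $\widehat g$ is indecomposable of affine type. The root lattice $Q=\bigoplus_i\ZZ\al_i$ has positive cone $Q_+$, height function $\hgt$ and symmetric form $(\al_i,\al_j)=d_ia_{ij}$, where the $d_i$ are positive integers. We put $q_i=q^{d_i}$. The radical of the form is $\ZZ\delta$, where $\delta=\sum_in_i\al_i$ with all $n_i>0$, and $h=\hgt\delta$. A \emph{weight} is an element $\mu$ of $(Q\ot\mathbb Q)/\mathbb Q\delta$ with $(\al_i,\mu)\in d_i\ZZ$ for all $i$. The class of $\beta\in Q$ is written $\bar\beta$. The weights $\bar\al_i$ are non-zero and pairwise distinct. Since $\sum_in_i(\al_i,\mu)=0$, every weight satisfies
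\begin{equation}\label{level}
(\al_i,\mu)\le0\ \text{ for all } i\quad\Longrightarrow\quad\mu=0 .
\end{equation}
Finally, we fix parameters $c_i\in\FF^*$, $i\in I$.
\end{notation}

\section{The reflection equation algebra of a module}

\noindent{\bf a. The $R$-matrix.}
We recall some standard material from \cite[Chapters 1, 3, 4]{L}, with a different normalization. Let $\fr$ be the free algebra on $\theta_i$, $i\in I$, graded by $|\theta_i|=\al_i$. Give $\fr\ot\fr$ the product $(x\ot y)(x'\ot y')=q^{(|y|,|x'|)}xx'\ot yy'$. The homomorphism $r:\fr\to\fr\ot\fr$ with $r(\theta_i)=\theta_i\ot1+1\ot\theta_i$ is coassociative. We write $r(y)=\sum y_{(1)}\ot y_{(2)}$ with homogeneous factors, and likewise for its iterate. There is a symmetric bilinear form on $\fr$, for which distinct degrees are orthogonal, such that
\[
\langle1,1\rangle=1,\qquad\langle\theta_i,\theta_j\rangle=\delta_{ij},\qquad\langle xx',y\rangle=\sum\langle x,y_{(1)}\rangle\langle x',y_{(2)}\rangle .
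\]
The maps $\pa_iy=\sum\langle\theta_i,y_{(1)}\rangle y_{(2)}$ and $\pa'_iy=\sum y_{(1)}\langle\theta_i,y_{(2)}\rangle$ are adjoint to left and right multiplication by $\theta_i$. They satisfy
\begin{gather}
\pa_i(xy)=\pa_i(x)y+q^{(\al_i,|x|)}x\pa_i(y),\qquad \pa'_i(xy)=x\pa'_i(y)+q^{(\al_i,|y|)}\pa'_i(x)y,\label{leib}\\
r(\pa_iy)=\sum\pa_iy_{(1)}\ot y_{(2)},\qquad\sum\pa'_iy_{(1)}\ot y_{(2)}=\sum y_{(1)}\ot\pa_iy_{(2)}.\label{coass}
\end{gather}
The radical $\cI$ of the form is a graded ideal, stable under $\pa_i$ and $\pa_i'$, and $r(\cI)\subset\cI\ot\fr+\fr\ot\cI$. Put $\ff=\fr/\cI$. An element of $\ff$ killed by all $\pa_i$ is a scalar.

Let $\ad_i(y)=\theta_iy-q^{(\al_i,|y|)}y\theta_i$. The $q$-Serre elements $s_{ij}=\ad_i^{1-a_{ij}}(\theta_j)$, $i\ne j$, are primitive, that is $r(s_{ij})=s_{ij}\ot1+1\ot s_{ij}$. Hence they lie in $\cI$. The next lemma is the quantum Gabber--Kac theorem (see \cite[Section 33.1]{L} for an indeterminate $q$, and compare \cite[Chapter 16]{HS}). We include a proof valid under our assumptions on $\FF$ and $q$.

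\begin{lem}\label{GK}
The ideal $\cI$ is generated by the $s_{ij}$.
\end{lem}
\begin{proof}
The quotient $\tilde\ff$ of $\fr$ by the $s_{ij}$ inherits $r,\pa_i,\pa'_i$. Suppose that the image of $\cI$ in $\tilde\ff$ is non-zero, and choose in it a homogeneous $x\neq0$ whose degree $\beta=\sum m_i\al_i$ has minimal height. Then $x$ is primitive and $\hgt\beta>1$, so $\pa_ix=\pa'_ix=0$ for all $i$.

Fix $i$, and let $C\subset\tilde\ff$ be the subalgebra generated by the $\ad_i^m(\theta_j)$ with $j\ne i$, $m\ge0$. The twisted derivation $\ad_i$ preserves $C$, and it is locally nilpotent on $C$ by the $q$-Serre relations. Moreover $\pa'_iC=0$ by (\ref{leib}). The sum $\sum_mC\theta_i^m$ is a left ideal containing $1$, so $x=\sum_{m\le M}y_m\theta_i^m$ with $y_m\in C$. If $M>0$, then $0=(\pa'_i)^Mx$ is a non-zero multiple of $y_M$. Thus $x\in C$, and there is a least $m\ge1$ with $\ad_i^mx=0$. From (\ref{leib}) we have $\pa_i\ad_iy=(1-q^{2(\al_i,|y|)})y+q_i^2\ad_i\pa_iy$, whence by induction
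\[
\pa_i\ad_i^mx=(1+q_i^2+\dots+q_i^{2m-2})\big(1-q^{2(\al_i,\beta)}q_i^{2m-2}\big)\ad_i^{m-1}x .
\]
Therefore $(\al_i,\beta)=d_i(1-m)\le0$. This holds for every $i$, so $(\beta,\beta)\le0$.

Now adjoin to $\tilde\ff$ group-like elements $t_\gamma$, $\gamma\in Q$, with $t_\gamma y=q^{(\gamma,|y|)}yt_\gamma$. One obtains a Hopf algebra with coproduct $y\mapsto\sum y_{(1)}t_{|y_{(2)}|}\ot y_{(2)}$. The square of its antipode is an algebra automorphism which sends a homogeneous primitive $y\in\tilde\ff$ to $t_{-|y|}yt_{|y|}=q^{-(|y|,|y|)}y$. Applying this to $x$ and to the $\theta_i$ gives $(\beta,\beta)=\sum m_i(\al_i,\al_i)>0$, a contradiction.
\end{proof}

Below, $\sum_x$ denotes a sum over a homogeneous basis of $\ff$, and $\{x^*\}$ is the dual basis. Degree by degree one has
\begin{equation}\label{can}
\begin{gathered}
\sum_x\pa_ix\ot x^*=\sum_xx\ot\theta_ix^*,\qquad\sum_x\pa'_ix\ot x^*=\sum_xx\ot x^*\theta_i,\\
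\sum_xx\ot r(x^*)=\sum_{x,y}xy\ot x^*\ot y^*,
\end{gathered}
\end{equation}
and the same identities hold with the two bases interchanged.

\begin{defn}
The quantum affine algebra $U=U_q(\widehat g)$ is generated by $E_i,F_i$ and commuting invertible elements $t_i$, $i\in I$, with relations
\begin{gather*}
t_iE_j=q^{(\al_i,\al_j)}E_jt_i,\qquad t_iF_j=q^{-(\al_i,\al_j)}F_jt_i,\\
[F_i,E_j]=\delta_{ij}(t_i-t_i^{-1}),\qquad s_{ij}^+=s_{ij}^-=0 .
\end{gather*}
Here $y\mapsto y^+$ and $y\mapsto y^-$ are the homomorphisms $\theta_i\mapsto E_i$ and $\theta_i\mapsto F_i$. The coproduct is $\Delta E_i=E_i\ot1+t_i\ot E_i$, $\Delta F_i=F_i\ot t_i^{-1}+1\ot F_i$, $\Delta t_i=t_i\ot t_i$.
\end{defn}

Our $F_i$ is $q_i^{-1}-q_i$ times the usual generator. We write $t_\beta=\prod t_i^{m_i}$ for $\beta=\sum m_i\al_i$. By Lemma \ref{GK}, $y^\pm$ makes sense for $y\in\ff$. Induction on words gives
\begin{equation}\label{comm}
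[F_i,y^+]=(\pa'_iy)^+t_i-t_i^{-1}(\pa_iy)^+,\qquad[E_i,y^-]=(\pa'_iy)^-t_i^{-1}-t_i(\pa_iy)^- .
\end{equation}
We use the Chevalley involution in the form
\[
\om(F_i)=q_i^{-1}c_iE_i,\qquad\om(E_i)=q_ic_i^{-1}F_i,\qquad\om(t_i)=t_i^{-1}.
\]
Put $e_i=c_it_i^{-1}E_i$, and let $y\mapsto y^\sharp$ be the homomorphism $\theta_i\mapsto e_i$. For $y$ of degree $\beta$,
\begin{equation}\label{sharp}
y^\sharp=q^{(\beta,\beta)/2}\,t_{-\beta}\,\om(y^-),
\end{equation}
because both sides are multiplicative and agree on the $\theta_i$. So $y^\sharp$ is also defined for $y\in\ff$.

From now on $(\pi,V)$ is a finite dimensional $U$-module of type 1: $V=\bigoplus_\mu V_\mu$, where $\mu$ runs over weights and $t_i$ acts on $V_\mu$ by $q^{(\al_i,\mu)}$. We assume that $V$ is \emph{non-trivial}, meaning $V\ne V_0$, and we put $\cE=\End_UV$. The symbol $\pi$ is often omitted. The spectral parameter is introduced in the principal gradation:
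\[
\pi_u(E_i)=u\pi(E_i),\qquad\pi_u(F_i)=u^{-1}\pi(F_i),\qquad\pi_u(t_i)=\pi(t_i).
\]

\begin{lem}\label{schur}
{\rm(i)} $\pi(E_i)\ne0$ for all $i$.

{\rm(ii)} If $X\in\End V$ satisfies $[F_i,X]t_i\in\cE$ for all $i$, then $X\in\cE$.
\end{lem}
\begin{proof}
(i) If $\pi(E_i)=0$, then $\pi(t_i^2)=1$. Conjugation by $t_i^2$ then shows that $\pi(E_j)=0$ whenever $a_{ij}<0$. The Dynkin diagram is connected, so $\pi(t_j^2)=1$ for all $j$, and $V=V_0$.

(ii) Under the adjoint action, $\End V$ is a finite dimensional module of type 1. Its space of invariants is $\cE$, and $F_i$ acts by $X\mapsto[F_i,X]t_i$. It is completely reducible over the subalgebra $U_i$ generated by $E_i,F_i,t_i^{\pm1}$, like any finite dimensional weight module of $U_{q_i}(sl_2)$ with $q_i$ not a root of unity \cite[Theorem 2.9]{Ja}. Hence a $U_i$-invariant vector in the image of $F_i$ is zero. So all $F_i$ kill $X$, and therefore each weight component $X_\mu$. If $X_\mu\ne0$, it is a lowest weight vector for every $U_i$. Then $(\al_i,\mu)\le0$ for all $i$, and $\mu=0$ by (\ref{level}). A lowest weight vector of weight zero is $U_i$-invariant, so $X\in\cE$.
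\end{proof}

Define diagonal operators $G$ on $V$ and $\ka$ on $V\ot V$ by
\[
G|_{V_\mu}=q^{\lfloor(\mu,\mu)/2\rfloor},\qquad\ka|_{V_\mu\ot V_\nu}=q^{\lfloor(\mu,\nu)\rfloor}.
\]
The integer parts only serve to avoid roots of $q$. If $a\in\End V$ has weight $\bar\beta$, $\beta\in Q$, then
\begin{equation}\label{gauss}
GaG^{-1}=q^{(\beta,\beta)/2}at_\beta,\quad\ka(a\ot1)\ka^{-1}=a\ot t_\beta,\quad\ka(1\ot a)\ka^{-1}=t_\beta\ot a .
\end{equation}
Consider the following power series with coefficients in $\End(V\ot V)$:
\[
\Theta(u)=\sum_xu^{\hgt|x|}\,x^+\ot(x^*)^-,\qquad N(u)=\sum_xu^{\hgt|x|}\,x^+\ot(x^*)^\sharp .
\]
Let $\Theta^\om(u)$ and $N^\om(u)$ be given by the same sums, with $\om$ applied to the second factor before $\pi$. The $R$-matrix of $V$ and its twist are
\[
R(u)=\Theta(u)\ka^{-1},\qquad R^\om(u)=\Theta^\om(u)\ka .
\]
Thus $R(u/v)$ is the universal $R$-matrix evaluated in $\pi_u\ot\pi_v$. By (\ref{can}), (\ref{comm}) and (\ref{gauss}), it satisfies
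\begin{equation}\label{Rint}
R(u/v)\,(\pi_u\ot\pi_v)\Delta(a)=(\pi_u\ot\pi_v)\Delta^{op}(a)\,R(u/v),\qquad a\in U .
\end{equation}

\medskip
\noindent{\bf b. The $K$-operator.}
Elements of $\End V\ot\cA$ are regarded as matrices over the algebra $\cA$. Subscripts $1,2$ indicate the factor of $V\ot V$ on which a matrix acts.

\begin{defn}[Reflection equation algebra]\label{defB}
The algebra $\cB(V)$ is generated by the entries of matrices $K^{(n)}$, $n\ge1$, subject to the relation
\begin{equation}\label{RE}
R(u/v)\,K_1(u)\,R^\om(uv)\,K_2(v)=K_2(v)\,R^\om(uv)\,K_1(u)\,R(u/v)
\end{equation}
for the series $K(u)=G+\sum_{n\ge1}K^{(n)}u^n$.
\end{defn}

Both sides are power series in $u$ whose coefficients are Laurent series in $v$. The algebra is unchanged if $R$ and $R^\om$ are multiplied by non-zero scalar series. In particular, the familiar trigonometric $R$-matrices may be used whenever (\ref{Rint}) determines $R$ up to a scalar.

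\begin{lem}\label{sides}
For any series $K(u)=S(u)G$ with coefficients in $\End V\ot\cA$,
\begin{align*}
R(u/v)K_1(u)R^\om(uv)&=\Theta(u/v)\;\ka^{-1}S_1(u)\ka\;N(uv)\,G_1,\\
R^\om(uv)K_1(u)R(u/v)&=\Theta^\om(uv)\;\ka S_1(u)\ka^{-1}\;N^\om(u/v)\,G_1 .
\end{align*}
\end{lem}
\begin{proof}
For $x,y\in\ff$ of degree $\beta$, equations (\ref{sharp}) and (\ref{gauss}) give
\begin{align*}
\ka(x^+\ot y^\sharp)\ka^{-1}&=x^+t_\beta\ot t_\beta y^\sharp=Gx^+G^{-1}\ot\om(y^-),\\
\ka^{-1}(x^+\ot\om(y^\sharp))\ka&=x^+t_\beta\ot t_{-\beta}\,\om(y^\sharp)=Gx^+G^{-1}\ot y^- .
\end{align*}
Hence $G_1R^\om=\ka NG_1$ and $G_1R=\ka^{-1}N^\om G_1$, which is the claim.
\end{proof}

Given elements $b_i$, $i\in I$, of an algebra $\cA$, put
\[
X_i(v)=\pi_v(F_i+e_i)\ot1+t_i^{-1}\ot b_i,\qquad X_i^\om(v)=\pi_v\om(F_i+e_i)\ot1+t_i\ot b_i .
\]
A series $K(v)\in(\End V\ot\cA)[[v]]$ with $K(0)=G$ will be called an \emph{intertwiner for $(b_i)$} if
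\begin{equation}\label{int}
X_i(v)K(v)=K(v)X_i^\om(v)\qquad\text{for all }i\in I .
\end{equation}
Relations of this kind are known to arise from the asymptotic expansion of the reflection equation, see \cite{DM}. By Lemma \ref{schur}(i) we can choose linear forms $\varphi_i$ on $\End V$ such that $\varphi_i(E_i)=1$ and $\varphi_i$ vanishes in all weights other than $\bar\al_i$. Then $\varphi_i(E_j)=\delta_{ij}$ and $\varphi_i(\cE)=0$.

\begin{prop}\label{first}
The generating matrix of $\cB(V)$ is an intertwiner for the elements
\begin{equation}\label{bi}
b_i=(\varphi_i\ot\id)\big(K^{(1)}G^{-1}\big).
\end{equation}
\end{prop}
\begin{proof}
Insert Lemma \ref{sides} in (\ref{RE}) and cancel $G_1$, which commutes with $K_2(v)$. With $Y=K^{(1)}G^{-1}$, the coefficient of $u$ reads
\begin{multline*}
\Big(\sum_jE_j\ot\pi_v(F_j+e_j)+\ka^{-1}Y_1\ka\Big)K_2(v)\\
=K_2(v)\Big(\sum_jE_j\ot\pi_v\om(F_j+e_j)+\ka Y_1\ka^{-1}\Big).
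\end{multline*}
Apply $\varphi_i$ to the first factor. Only the component of $Y$ of weight $\bar\al_i$ contributes, so by (\ref{gauss}) the term $\ka^{\mp1}Y_1\ka^{\pm1}$ becomes $t_i^{\mp1}\ot b_i$. The result is (\ref{int}).
\end{proof}

\section{An intertwiner of the generalized $q$-Onsager algebra}
The constructions of this section are essentially known. They are the split case of the star product approach of Kolb and Yakimov \cite{KY}, see also \cite{CKY} for the defining relations and \cite{AV} for $K$-operators with a spectral parameter. We give direct proofs, since we need the formulas over any field and, for (\ref{coact}), before any relation is imposed.

Let $\TF$ be the free algebra on $\sA_i$, $i\in I$. Define a linear map $w:\fr\to\TF$ by
\begin{equation}\label{wl}
w(1)=1,\qquad w(\theta_iy)=\sA_iw(y)+c_iw(\pa_iy).
\end{equation}
This is a version of the Wick product of \cite{BKS}. It sends a word to the same word in the $\sA_i$, plus multiples of shorter words obtained by deleting pairs of equal letters. Hence $w$ is bijective. For $\beta=\sum m_i\al_i$ put $\gamma_\beta=q^{(\beta,\beta)/2}\prod_i(q_i^{-1}c_i)^{m_i}$, so that $\gamma_{\beta+\al_i}=c_iq^{(\al_i,\beta)}\gamma_\beta$.

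\begin{lem}
For $y,y'\in\fr$,
\begin{equation}\label{wick}
w(yy')=\sum\gamma_{|y_{(2)}|}\,\langle y_{(2)},y'_{(1)}\rangle\,w(y_{(1)})\,w(y'_{(2)}).
\end{equation}
In particular,
\begin{equation}\label{wr}
w(y\theta_i)=w(y)\sA_i+c_iw(\pa'_iy).
\end{equation}
\end{lem}
\begin{proof}
We use induction on the length of the word $y$, the case $y=1$ being clear. By (\ref{wl}) and (\ref{leib}),
\[
w(\theta_iyy')=\sA_iw(yy')+c_iw(\pa_i(y)y')+c_iq^{(\al_i,|y|)}w(y\,\pa_iy').
\]
Apply the induction hypothesis and (\ref{coass}). The first two terms add up to
\[
\sum\gamma_{|y_{(2)}|}\langle y_{(2)},y'_{(1)}\rangle\,w(\theta_iy_{(1)})w(y'_{(2)}),
\]
and the third equals
\[
\sum q^{(\al_i,|y_{(1)}|)}\gamma_{|y_{(2)}|+\al_i}\langle\theta_iy_{(2)},y'_{(1)}\rangle\,w(y_{(1)})w(y'_{(2)}).
\]
These correspond to the two parts of $r(\theta_iy)=(\theta_i\ot1+1\ot\theta_i)r(y)$.
\end{proof}

\begin{defn}[see \cite{BB1,Ko,CKY}]
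The generalized $q$-Onsager algebra $\TT$ has generators $\sA_i$, $i\in I$, and relations $w(s_{ij})=0$, $i\ne j$.
\end{defn}

Let $s_{ij}(\sA)$ be the $q$-Serre polynomial in $\sA_i,\sA_j$, and put $\rho_i=c_i(q_i^{-2}-1)$. For $a_{ij}=0,-1,-2$ respectively, the relation reads
\begin{equation}\label{DG}
s_{ij}(\sA)=0,\qquad s_{ij}(\sA)=\rho_i\sA_j,\qquad s_{ij}(\sA)=\rho_i(q_i+q_i^{-1})^2[\sA_i,\sA_j].
\end{equation}
The last one is the $q$-Dolan--Grady relation.

\begin{prop}\label{propT}
{\rm(i)} The map $w$ induces a linear bijection $\ff\to\TT$. It identifies $\ff$ with the graded algebra associated with the filtration of $\TT$ by word length.

{\rm(ii)} Let $\Gamma:\TF\to U\ot\TF$ be the homomorphism $\sA_i\mapsto(F_i+e_i)\ot1+t_i^{-1}\ot\sA_i$. For all $y\in\fr$,
\begin{equation}\label{coact}
\Gamma(w(y))=\sum y_{(1)}^-\,t_{-|y_{(2)}|}\,y_{(3)}^\sharp\ot w(y_{(2)}).
\end{equation}
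In particular
\begin{equation}\label{rel}
\Gamma(w(s_{ij}))=t_{-|s_{ij}|}\ot w(s_{ij}),
\end{equation}
and $\Gamma$ descends to a homomorphism $\TT\to U\ot\TT$.
\end{prop}
\begin{proof}
(i) Since $\cI$ is an ideal stable under $\pa_i$ and $\pa'_i$, equations (\ref{wl}) and (\ref{wr}) show that $w(\cI)$ is an ideal. By Lemma \ref{GK}, a homogeneous element of $\cI$ is a linear combination of the $s_{ij}$ and of elements $\theta_iy$, $y\theta_i$ with $y\in\cI$ of smaller height. Induction on the height, with (\ref{wl}) and (\ref{wr}), shows that the $w(s_{ij})$ generate $w(\cI)$. Both assertions follow, as $w$ is unitriangular with respect to word length.

(ii) Let $D(y)$ be the right side of (\ref{coact}). As $D(1)=1$, it suffices by (\ref{wl}) to prove
\[
\Gamma(\sA_i)D(y)=D(\theta_iy)-c_iD(\pa_iy).
\]
Write $D(\theta_iy)=D_1+D_2+D_3$ according to the tensor factor that receives $\theta_i$. Then $D_1=(F_i\ot1)D(y)$, and
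\begin{align*}
D_2&=\sum q^{(\al_i,|y_{(1)}|)}\,y_{(1)}^-t_{-|y_{(2)}|-\al_i}\,y_{(3)}^\sharp\ot w(\theta_iy_{(2)}),\\
D_3&=\sum q^{(\al_i,|y_{(1)}|+|y_{(2)}|)}\,y_{(1)}^-t_{-|y_{(2)}|}\,e_iy_{(3)}^\sharp\ot w(y_{(2)}).
\end{align*}
Using (\ref{wl}) in the first line below, and (\ref{comm}), (\ref{coass}) in the second, we find
\begin{align*}
(t_i^{-1}\ot\sA_i)D(y)&=D_2-c_i\sum t_i^{-1}y_{(1)}^-t_{-|y_{(2)}|}\,y_{(3)}^\sharp\ot w(\pa_iy_{(2)}),\\
(e_i\ot1)D(y)&=D_3+c_i\sum t_i^{-1}(\pa'_iy_{(1)})^-t_{-|y_{(2)}|-\al_i}\,y_{(3)}^\sharp\ot w(y_{(2)})-c_iD(\pa_iy).
\end{align*}
The two remaining sums cancel by the second identity in (\ref{coass}). This proves (\ref{coact}). Equation (\ref{rel}) follows because $s_{ij}$ is primitive and $s_{ij}^-=s_{ij}^\sharp=0$.
\end{proof}

\begin{rem}\rm
The map $\Gamma$ is a coaction for $\Delta^{op}$. Every monomial of $w(s_{ij})$ contains $\sA_j$, so $\TT$ has a character killing all generators. Composing it with $\Gamma$ gives the homomorphism $\TT\to U$, $\sA_i\mapsto F_i+e_i$, which is injective by (\ref{coact}) and the triangular decomposition of $U$. So $\TT$ is indeed the coideal subalgebra considered in \cite{BB1,Ko}.
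\end{rem}

\begin{prop}\label{propK}
The series
\begin{equation}\label{Kop}
\cK(u)=\sum_xu^{\hgt|x|}\,\pi(x^+)G\ot w(x^*)\ \in(\End V\ot\TT)[[u]]
\end{equation}
is an intertwiner for $(\sA_i)$, and it satisfies the reflection equation {\rm(\ref{RE})}.
\end{prop}
\begin{proof}
Put $\cS(v)=\cK(v)G^{-1}=\sum_x\pi_v(x^+)\ot w(x^*)$. We compute in the representation $\pi_v$. By (\ref{comm}) and (\ref{can}), and then by (\ref{wl}), (\ref{wr}) and (\ref{can}) again,
\begin{align*}
[F_i\ot1,\cS]&=\sum_xx^+t_i\ot w(x^*\theta_i)-\sum_xt_i^{-1}x^+\ot w(\theta_ix^*)\\
&=\cS\,(t_i\ot\sA_i+c_iE_it_i\ot1)-(t_i^{-1}\ot\sA_i+e_i\ot1)\,\cS .
\end{align*}
By (\ref{gauss}), $c_iE_it_i=G\om(F_i)G^{-1}$ and $F_i=G\om(e_i)G^{-1}$. Hence $X_i\cS=\cS GX_i^\om G^{-1}$, which is (\ref{int}).

Put $\Gamma_v=(\pi_v\ot\id)\Gamma$ and $\Gamma^\om_v=(\pi_v\om\ot\id)\Gamma$. These are homomorphisms, so (\ref{int}) extends to $\Gamma_v(a)\cK(v)=\cK(v)\Gamma_v^\om(a)$ for all $a\in\TT$. Taking for $a$ the entries of $\cS(u)$ gives
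\begin{equation}\label{pre}
(\id\ot\Gamma_v)(\cS(u))\;\cK_2(v)=\cK_2(v)\;(\id\ot\Gamma^\om_v)(\cS(u)).
\end{equation}
By (\ref{coact}) and the last identity of (\ref{can}), applied twice,
\[
\sum_xx^+\ot\Gamma(w(x^*))=\sum_{x,y,z}x^+y^+z^+\ot(x^*)^-t_{-|y|}(z^*)^\sharp\ot w(y^*).
\]
In view of (\ref{gauss}), this means that
\begin{align*}
(\id\ot\Gamma_v)(\cS(u))&=\Theta(u/v)\;\ka^{-1}\cS_1(u)\ka\;N(uv),\\
(\id\ot\Gamma^\om_v)(\cS(u))&=\Theta^\om(uv)\;\ka\cS_1(u)\ka^{-1}\;N^\om(u/v).
\end{align*}
Multiply (\ref{pre}) on the right by $G_1$. By Lemma \ref{sides}, the result is (\ref{RE}).
\end{proof}

\section{Uniqueness of the intertwiner and the isomorphism}
We now determine all intertwiners. Nothing is assumed about the algebra $\cA$, and no relation between the $b_i$ is assumed either. If $\eta:\TT\to\cA$ is a homomorphism, $\cK^\eta(u)$ denotes the image of $\cK(u)$.

\begin{prop}\label{rigid}
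Let $K(u)$ be an intertwiner for a family $(b_i)$ of elements of an algebra $\cA$.

{\rm(i)} There is a homomorphism $\eta:\TT\to\cA$ with $\eta(\sA_i)=b_i$.

{\rm(ii)} One has $K(u)=Z(u)\cK^\eta(u)$, where $Z(u)=1+\sum_{n\ge1}Z^{(n)}u^n$, each $Z^{(n)}$ lies in $\cE\ot\cA$, and the entries of $Z^{(n)}$ commute with all $b_i$. Moreover, {\rm(\ref{bi})} holds.

{\rm(iii)} $K(u)$ satisfies {\rm(\ref{RE})} if and only if the entries of all the $Z^{(n)}$ commute with each other.
\end{prop}
\begin{proof}
(i) Define $\eta$ first on the free algebra $\TF$. By (\ref{int}),
\[
(\pi_v\ot\eta)\Gamma(a)\;K(v)=K(v)\;(\pi_v\om\ot\eta)\Gamma(a)\qquad\text{for all }a\in\TF .
\]
Take $a=w(s_{ij})$ and put $\beta=|s_{ij}|$. By (\ref{rel}), the constant term in $v$ gives
\[
\pi(t_{-\beta}-t_\beta)G\ot\eta(a)=0 .
\]
Now $(\al_i,\beta)=d_i(2-a_{ij})\ne0$ and $\pi(E_i)\ne0$, so $\pi(t_\beta^2)$ does not commute with $\pi(E_i)$. In particular $\pi(t_{-\beta}-t_\beta)\neq0$, and $\eta(a)=0$.

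(ii) By Proposition \ref{propK}, $\cK^\eta(v)$ is a second intertwiner for $(b_i)$. It is invertible, and $Z(v)=K(v)\cK^\eta(v)^{-1}$ commutes with $X_i(v)$. Put $Z^{(0)}=1$ and $Z^{(-1)}=0$. The coefficient of $v^n$ in $[X_i(v),Z(v)]=0$ is
\[
[F_i\ot1,Z^{(n+1)}]+[t_i^{-1}\ot b_i,Z^{(n)}]+[e_i\ot1,Z^{(n-1)}]=0 .
\]
Suppose that $Z^{(n-1)}$ and $Z^{(n)}$ lie in $\cE\ot\cA$. Then the last commutator vanishes, and
\begin{equation}\label{step}
[F_i\ot1,Z^{(n+1)}]\,(t_i\ot1)=-[1\ot b_i,Z^{(n)}]\ \in\ \cE\ot\cA\qquad\text{for all }i .
\end{equation}
Expand $Z^{(n+1)}$ in a basis of $\cA$ and apply Lemma \ref{schur}(ii) to each coefficient. We get $Z^{(n+1)}\in\cE\ot\cA$. The left side of (\ref{step}) therefore vanishes, so $Z^{(n)}$ commutes with $1\ot b_i$. By induction both properties hold for all $n$. Finally $K^{(1)}G^{-1}=Z^{(1)}+\sum_jE_j\ot b_j$, which gives (\ref{bi}).

(iii) The elements of $\cE$ commute with $\pi(U)$ and preserve the weight spaces. So by (ii), both $Z_1(u)$ and $Z_2(v)$ commute with $R(u/v)$, $R^\om(uv)$, $\cK_1^\eta(u)$ and $\cK_2^\eta(v)$. Let $M$ be the common value of the two sides of (\ref{RE}) for $\cK^\eta$. It is invertible, and the two sides of (\ref{RE}) for $K$ are $Z_1(u)Z_2(v)M$ and $Z_2(v)Z_1(u)M$. They agree exactly when $[Z_1(u),Z_2(v)]=0$.
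\end{proof}

We can now state the main result of the paper. Choose a basis $\varepsilon_1,\dots,\varepsilon_m$ of $\cE$, and let $\cZ$ be the polynomial algebra in the variables $z_{a,n}$, $1\le a\le m$, $n\ge1$.

\begin{thm}\label{th1}
Let $\widehat g$ be of any affine type, and let $V$ be any non-trivial finite dimensional $U_q(\widehat g)$-module of type 1. The assignment
\[
K(u)\ \longmapsto\ \Big(1+\sum_{a,n}\varepsilon_a\,z_{a,n}u^n\Big)\,\cK(u),
\]
with $\cK(u)$ given by {\rm(\ref{Kop})}, defines an algebra isomorphism $\Phi:\cB(V)\to\TT\ot\cZ$. It maps the element $b_i$ of {\rm(\ref{bi})} to $\sA_i$, and the center of $\cB(V)$ onto $\cZ$.
\end{thm}
\begin{proof}
The series on the right is an intertwiner for $(\sA_i)$ over $\TT\ot\cZ$. By Proposition \ref{rigid} it satisfies (\ref{RE}), so $\Phi$ is a well defined homomorphism, and $\Phi(b_i)=\sA_i$.

By Proposition \ref{first}, Proposition \ref{rigid} also applies to the generating matrix of $\cB(V)$. It provides $\eta:\TT\to\cB(V)$ and a factorization
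\[
K(u)=\Big(1+\sum_{a,n}\varepsilon_a\,\zeta_{a,n}u^n\Big)\cK^\eta(u),
\]
where the $\zeta_{a,n}\in\cB(V)$ commute with each other and with $\eta(\TT)$. So there is a homomorphism $\Psi:\TT\ot\cZ\to\cB(V)$ with $\Psi(\sA_i)=b_i$ and $\Psi(z_{a,n})=\zeta_{a,n}$, and $\Psi\Phi=\id$. Since $\Phi\eta(\sA_i)=\sA_i$, the map $\Phi$ sends $\cK^\eta(u)$ to $\cK(u)$, and hence $\zeta_{a,n}$ to $z_{a,n}$. Thus $\Phi\Psi=\id$.

It remains to see that the center of $\TT$ is $\FF$ (for an indeterminate $q$, see \cite[Theorem 8.3]{Ko}). By Proposition \ref{propT}(i) it is enough to prove this for $\ff$. Let $y\in\ff$ be non-zero, central and homogeneous of degree $\beta$. Fix $i$, and let $l=l_i$ be maximal with $\pa_i^{l}y\ne0$. Applying $\pa_i^{l+1}$ to $\theta_iy=y\theta_i$ and using (\ref{leib}), we get
\[
\sum_{k=0}^{l}q_i^{2k}\;\pa_i^{l}y=q^{(\al_i,\beta)}\sum_{k=0}^{l}q_i^{-2k}\;\pa_i^{l}y .
\]
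Hence $(\al_i,\beta)=2d_il_i\ge0$ for all $i$. By (\ref{level}) applied to $-\bar\beta$, all $l_i$ vanish. So every $\pa_i$ kills $y$, and $y$ is a scalar.
\end{proof}

\begin{rem}\rm
The theorem classifies the solutions of (\ref{RE}) with $K(0)=G$ over every algebra. For instance, let $\cE=\FF$. Then the solutions with entries in $\FF$, taken up to a scalar series, are in bijection with the characters of $\TT$. Thus the method of solving linear intertwining equations \cite{DM,BB1} misses no solution with this constant term.
\end{rem}

In the literature, the entries of $K(u)$ are usually required to contain only certain powers of $u$. This is the parity condition built into the currents of \cite{BS}, and it corresponds to the triangularity of the zero mode in \cite{MRS}. In general, call a matrix series \emph{graded} if its coefficient of $u^n$ has components only in the weights $\bar\beta$ with $\beta\in Q_+$ and $\hgt\beta=n$. Let $\cB^\circ(V)$ be the quotient of $\cB(V)$ by the linear relations saying that $K(u)$ is graded.

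\begin{cor}\label{corgr}
The map $\Phi$ induces an isomorphism
\[
\cB^\circ(V)\cong\TT\ot\FF[z_{a,nh}\mid1\le a\le m,\ n\ge1].
\]
\end{cor}
\begin{proof}
Over any algebra, the graded series with invertible constant term form a group, and $\cK(u)$ is graded. So $Z(u)\cK(u)$ becomes graded in a quotient of $\TT\ot\cZ$ exactly when $Z(u)$ does. As $Z(u)$ has weight zero, and $\bar\beta=0$ only for $\beta\in\ZZ\delta$, this means that $z_{a,n}=0$ whenever $h$ does not divide $n$.
\end{proof}

\section{Other presentations}
In this section we assume $\cE=\FF$, which holds for example if $V$ is absolutely irreducible. We identify $\cB(V)$ with $\TT\ot\cZ$, so that $K(u)=z(u)\cK(u)$ with $z(u)=1+\sum_nz_nu^n$.

\medskip
\noindent{\bf a. A current presentation.}
The reflection equation consists of $(\dim V)^4$ relations in two spectral parameters. It turns out that (\ref{int}) and just one of them suffice. For $\widehat{sl_2}$, reductions of this kind are \cite[Theorem 2]{BS} and the compact presentation of \cite{T2}.

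\begin{thm}\label{th2}
Assume $\cE=\FF$. Let $\lambda$ be a vertex of the convex hull of the weights of $V$ such that $\dim V_\lambda=1$, and let $\cG(u)$ be the diagonal entry of $K(u)$ at $V_\lambda$. Then $\cB(V)$ is presented by generators $b_i$, $i\in I$, and the entries of $K^{(n)}$, $n\geq1$, with the relations {\rm(\ref{int})} and
\begin{equation}\label{GG}
[\cG(u),\cG(v)]=0 .
\end{equation}
\end{thm}
\begin{proof}
We first show that (\ref{RE}) implies (\ref{GG}), by taking its diagonal entry at $V_\lambda\ot V_\lambda$. This line is the whole weight space of weight $2\lambda$, so $R(u/v)$ contributes the same invertible scalar series to both sides. Each term of $R^\om(uv)$ shifts the weights of both factors by one and the same $\bar\beta$. It contributes only if both $\lambda+\bar\beta$ and $\lambda-\bar\beta$ are weights of $V$, which forces $\bar\beta=0$. The entry therefore reduces to $f(uv)\cG(u)\cG(v)=f(uv)\cG(v)\cG(u)$, where $f$ is the corresponding diagonal entry of $R^\om$. As $f(0)\ne0$, we obtain (\ref{GG}). Together with Proposition \ref{first}, this shows that the stated relations hold in $\cB(V)$.

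Conversely, assume (\ref{int}) and (\ref{GG}) in some algebra. By Proposition \ref{rigid}, (\ref{bi}) holds and $K(u)=\zeta(u)\cK^\eta(u)$ for a series $\zeta(u)$ whose coefficients commute with $\eta(\TT)$. Then $\cG(u)=\zeta(u)g(u)$, where $g(u)$ is the corresponding entry of $\cK^\eta(u)$. The series $g(u)$ is invertible, and $[g(u),g(v)]=0$ by the first part of the proof. So (\ref{GG}) gives $[\zeta(u),\zeta(v)]=0$, and (\ref{RE}) follows from Proposition \ref{rigid}(iii).
\end{proof}

\noindent{\bf b. The quantum determinant.}
When $V$ is self-dual up to a shift of the spectral parameter, the center can be written directly in terms of $K(u)$. The construction extends Sklyanin's determinant \cite{Sk}, which was used for $\cA_q$ in \cite{BB2,T1}.

\begin{thm}\label{th3}
Assume $\cE=\FF$. Suppose that the module $(\pi\ot\pi_\xi)\Delta$ has an invariant vector $\mathsf v\neq0$, where $\xi\in\FF^*$ is not a root of unity. Then $G_1G_2\ka\,\mathsf v=\sigma\mathsf v$ for some $\sigma\in\FF^*$, and
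\begin{equation}\label{qdet}
K_1(u)\,R^\om(\xi u^2)\,K_2(\xi u)\,\mathsf v=\sigma\,z(u)z(\xi u)\,\mathsf v .
\end{equation}
The coefficients of the positive powers of $u$ in $z(u)z(\xi u)$ are algebraically independent generators of the center of $\cB(V)$. Consequently, $\TT$ is presented by the entries of the $K^{(n)}$, subject to {\rm(\ref{RE})} and $K_1(u)R^\om(\xi u^2)K_2(\xi u)\mathsf v=\sigma\mathsf v$.
\end{thm}
\begin{proof}
On $V_\mu\ot V_{-\mu}$ the operator $G_1G_2\ka$ acts by $q^{2\lfloor s\rfloor+\lfloor-2s\rfloor}$, where $s=(\mu,\mu)/2$. This depends only on $s$ modulo $\ZZ$. As $V$ is indecomposable, its weights are congruent modulo the image of $Q$, so $s$ is constant modulo $\ZZ$. This gives $\sigma$.

Next we establish the fusion formula
\begin{equation}\label{fusion}
\sum_x(\pi_u\ot\pi_v)\Delta(x^+)\ot w(x^*)=\cK_1(u)R^\om(uv)\cK_2(v)\,(G_1G_2\ka)^{-1}.
\end{equation}
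We have $\Delta(x^+)=\sum x_{(1)}^+t_{|x_{(2)}|}\ot x_{(2)}^+$. By (\ref{can}), (\ref{wick}) and (\ref{can}) again,
\begin{align*}
\sum_x\Delta(x^+)\ot w(x^*)&=\sum_{x,y}x^+t_{|y|}\ot y^+\ot w(x^*y^*)\\
&=\sum_{x,p,y}\gamma_{|p|}\;x^+p^+t_{|p|}t_{|y|}\ot(p^*)^+y^+\ot w(x^*)w(y^*),
\end{align*}
where $p$ also runs over the basis of $\ff$. By (\ref{gauss}), the value of this expression in $\pi_u\ot\pi_v$ is $\cS_1(u)\cdot G_1\Theta^\om(uv)G_1^{-1}\cdot\ka\cS_2(v)\ka^{-1}$. This is the right side of (\ref{fusion}).

For $v=\xi u$ the left side of (\ref{fusion}) fixes $\mathsf v$, because only the term of degree zero survives. This proves (\ref{qdet}). The coefficient of $u^n$ in $z(u)z(\xi u)$ is $(1+\xi^n)z_n$ plus a polynomial without constant term in $z_1,\dots,z_{n-1}$, and $1+\xi^n\neq0$. The remaining claims now follow from Theorem \ref{th1}.
\end{proof}

Over $\mathbb C$, Theorems \ref{th2} and \ref{th3} apply in particular to the vector representations of types $B_n^{(1)}$, $C_n^{(1)}$ and $D_n^{(1)}$. There $\mathsf v$ expresses the usual crossing symmetry, and $\xi^h$ is, up to sign, a non-zero power of $q$.

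\medskip
\noindent{\bf c. The case of $\widehat{sl_2}$.}
Let $I=\{0,1\}$, $d_i=1$ and $V=\FF^2$. In terms of Pauli matrices, the action is
\begin{gather*}
E_1=\sigma_+,\qquad E_0=\sigma_-,\qquad t_1=t_0^{-1}=q^{\sigma_3},\\
F_1=(q^{-1}-q)\sigma_-,\qquad F_0=(q^{-1}-q)\sigma_+ .
\end{gather*}
Then $G=1$ and $h=2$, and by (\ref{Rint}) the series $R(u)$ is proportional to the six-vertex matrix used in \cite{BS}. Given $k_\pm\in\FF^*$, put
\[
J=k_+\sigma_++k_-\sigma_-,\qquad c_1=(1-q^2)k_+/k_-,\qquad c_0=(1-q^2)k_-/k_+ .
\]
With this choice $\pi\om=J\pi J^{-1}$, so $R^\om(u)=q^{-1}J_2R(u)J_2^{-1}$. Moreover $J^2$ is a scalar and $J\ot J$ commutes with $R(u)$. Hence (\ref{RE}) is equivalent to the reflection equation of \cite{BS} for the matrix $\frac{q+q^{-1}}{q-q^{-1}}K(u)J$.

Over $\cB^\circ(V)$, the diagonal entries of this matrix are odd in $u$. The off-diagonal entries are even, with constant terms $k_\pm\frac{q+q^{-1}}{q-q^{-1}}$. This is exactly the decomposition into currents of \cite{BS}, with $(qu^2+q^{-1}u^{-2})^{-1}$ expanded at $u=0$. So $\cB^\circ(V)=\cA_q$ by \cite[Theorems 1 and 2]{BS}, with
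\[
\mathcal W_0=-\frac{k_+b_0}{q-q^{-1}},\qquad\mathcal W_1=-\frac{k_-b_1}{q-q^{-1}} .
\]
By (\ref{DG}), these elements obey the $q$-Dolan--Grady relations with $\rho=k_+k_-(q+q^{-1})^2$, the value found in \cite{BS}. Corollary \ref{corgr} now reads $\cA_q\cong\TT\ot\FF[z_2,z_4,\dots]$, which is the theorem of \cite{T1}.

\medskip
Figure \ref{fig} collects the results. Two questions are not treated here. The first is the extension to quantum symmetric pairs that are not split. The second is to obtain the Drinfeld currents of \cite{LW,Zha} from a Gauss decomposition of $\cK(u)$, as was done for type $A$ in \cite{Lu}.

\begin{figure}[ht]
\begin{center}
\begin{picture}(340,90)
\put(0,62){\shortstack{{\bf Reflection equation}\\ algebra $\cB(V)$}}
\put(230,62){\shortstack{{\bf Current presentation}\\ relations (\ref{int}), (\ref{GG})}}
\put(165,70){\vector(1,0){55}}
\put(165,70){\vector(-1,0){55}}
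\put(145,76){\footnotesize Theorem \ref{th2}}
\put(95,40){\vector(1,-1){15}}
\put(95,40){\vector(-1,1){15}}
\put(30,33){\footnotesize Theorems \ref{th1}, \ref{th3}}
\put(235,40){\vector(1,1){15}}
\put(235,40){\vector(-1,-1){15}}
\put(246,33){\footnotesize Proposition \ref{rigid}}
\put(85,0){\shortstack{{\bf Generalized $q$-Onsager algebra}\\ with its center adjoined, $\TT\ot\cZ$}}
\end{picture}
\end{center}
\caption{Three realizations of $\cB(V)$.}\label{fig}
\end{figure}

\end{document}
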